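\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\WW{{\mathcal W}}
\def\one{{\bf 1}}
\def\MR{{\mathsf{MR}}}
\def\Sym{{\mathsf{Sym}}}
\def\NSym{{\mathsf{NSym}}}
\def\QSym{{\mathsf{QSym}}}
\def\NCSym{{\mathsf{NCSym}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[The largest Grothendieck Hopf algebra of a tower]{Towers of algebras, simple modules and the largest Grothendieck Hopf algebra}
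\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\bigoplus_n A_n$ be a tower of algebras whose Grothendieck groups are dual Hopf algebras, and let $k$ be the number of simple $A_1$-modules. We prove that $A_n$ has at most $k(k+1)^{n-1}$ simple modules. The bound is sharp, and equality in a single degree $n\ge 4$ forces the Hopf algebra of projective modules to be the Mantaci--Reutenauer algebra with its ribbon basis. For $k=1$ this gives a non-semisimple counterpart of Zelevinsky's theorem, characterizing the noncommutative symmetric functions and the quasi-symmetric functions.
\end{abstract}

\maketitle

\section*{Introduction}

Induction and restriction turn the representations of the symmetric groups into the Hopf algebra $\Sym$ of symmetric functions. For the $0$-Hecke algebras, Krob and Thibon \cite{KT} obtained in the same way the noncommutative symmetric functions $\NSym$ from the projective modules, and the quasi-symmetric functions $\QSym$ from the simple modules. These examples raise the problem of deciding which Hopf algebras come from a tower of algebras.

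Bergeron, Hohlweg, Rosas and Zabrocki \cite{BHRZ} asked this for the algebra $\NCSym$ of symmetric functions in noncommuting variables. Using the partition lattices, they realized its product and its internal coproduct, but not its graded Hopf structure. That structure was later obtained from supercharacters, with other functors \cite{AIM}. The Malvenuto--Reutenauer and Loday--Ronco algebras have been studied in the same spirit \cite{AT,HNT1,Vi}.

Bergeron and Li \cite{BL} gave axioms under which the two Grothendieck groups of a tower are dual Hopf algebras. We call a tower with this last property a Hopf tower. The problem of classifying the resulting Hopf algebras is attributed to Thibon in \cite{BLL}. For semisimple towers it is solved by Zelevinsky's theorem \cite{Ze}: one only gets tensor powers of $\Sym$, with the Schur basis. Without semisimplicity, the main general result is the theorem of Bergeron, Lam and Li \cite{BLL} that $\dim A_n=r^nn!$, where $r=\dim A_1$. This leaves room for factorially many simple modules, so it does not by itself exclude any of the Hopf algebras above.

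We determine how large the Hopf algebra of a tower can be, and we classify the largest ones. If $A_1$ has $k$ simple modules, then $A_n$ has at most
$$k(k+1)^{n-1}$$
simple modules. The towers of $0$-Ariki--Koike--Shoji algebras of Hivert, Novelli and Thibon \cite{HNT2} attain this bound. We prove that a Hopf tower attaining it in one degree $n\ge4$ has the same Hopf algebra as theirs, with the same distinguished basis. Thus a Hopf tower with one simple module in degree $1$ and eight in degree $4$ always gives $\NSym$ and $\QSym$, with the ribbon and fundamental bases. We assume nothing about $A_1$, about generators of $A_n$, or about the characteristic. We do not classify the towers that stay below the bound.

Zelevinsky's argument rests on the equality of the structure constants of product and coproduct. We replace it by the observation that these two families of constants always overlap, because of the top and the socle of a restricted simple module. The bound comes from combining this with a trace computation. The commutation relation behind that computation is due to Hivert--Nzeutchap and Lam--Shimozono (see \cite[Section 3]{BLL}), and its use to compute spectra goes back to Stanley and Fomin \cite{St,Fo}. Byrnes \cite{By} proved a bound of a similar kind for differential posets.

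There are four sections. Section \ref{sec:basis} recalls the Mantaci--Reutenauer algebra and states the main theorem. Section \ref{sec:semi} counts the simple modules of a semi-tower, where the embeddings need not be unital, in terms of the cuspidal ones. Section \ref{sec:tower} deduces the bound for towers, applies it to $\NCSym$ and other examples, and treats equality in degrees at most $3$. Section \ref{sec:frob} shows that these degrees determine all the others.

\section{$\MR_k$ and the basis $\{R_W\}$}\label{sec:basis}

Fix a set of $k$ colors. A \emph{marked word} of length $n$ is a word $c_1\cdots c_n$ in the colors, called its \emph{color word}, together with a sign $+$ or $-$ in each gap between two equal letters. Let $\WW_n$ be the set of marked words of length $n$. For $n\ge1$ it has $k(k+1)^{n-1}$ elements. A \emph{run} is a maximal factor of one color, with its signs, and a marked word is \emph{monochrome} if it has only one run. We will often use that removing a letter from two different runs gives two different color words.

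Cutting $W$ at a gap, and forgetting the sign there if there is one, gives a pair $(U,V)$ of marked words. We say that $W$ \emph{splits} as $(U,V)$. The splitting at the last gap is written $\pre W=(U,c)$.

The Mantaci--Reutenauer algebra $\MR_k$ \cite{MR,HNT2} is the free product over $\ZZ$ of $k$ copies of $\NSym$. It is freely generated by elements $h_n^{(c)}$ of degree $n\ge1$, one for each color $c$, and
$$\Delta h_n^{(c)}=\sum_{i+j=n}h_i^{(c)}\otimes h_j^{(c)},\qquad h_0^{(c)}=1.$$
In particular it is cocommutative. For a monochrome $W$, let $R_W$ be the ribbon function \cite{GKLLRT} of that color whose descents are the minus signs of $W$. In general, let $R_W$ be the product of the ribbon functions of the runs. These elements form the \emph{ribbon basis}, and we write
$$R_UR_V=\sum_W\sigma^W_{UV}R_W,\qquad \Delta R_W=\sum_{U,V}\pi_W^{UV}R_U\otimes R_V .$$
Here $\sigma^W_{UV}$ is $1$ if $W$ splits as $(U,V)$, and $0$ otherwise.

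We need an explicit form of one component of the coproduct. A \emph{deletion} of $W$ is a pair $(U,c)$, where $U$ is obtained by shortening a run of color $c$ by one letter as follows.
\begin{itemize}
\item If the run has at least two letters, any one of its signs is removed.
\item If the run has one letter, it disappears. If two equal letters then become adjacent, they receive either sign.
\end{itemize}
Let $\Del(W)$ be the set of deletions of $W$, and put
$$\Ins(U,c)=\{W:(U,c)\in\Del(W)\}.$$
Note that $\pre W\in\Del(W)$. Writing $\Delta_{i,j}$ for the component of $\Delta$ in bidegree $(i,j)$, we have
\begin{equation}\label{eq:del}
\Delta_{n-1,1}R_W=\sum_{(U,c)\in\Del(W)}R_U\otimes R_c\qquad(W\in\WW_n).
\end{equation}
For $k=1$ this is dual to the rule for multiplying a fundamental quasi-symmetric function by $F_1$; it gives the graph BinWord of \cite{Fo}, see also \cite[Section 5.3]{BLL}. The general case follows, because taking the coefficient of $R_c$ in the second factor of $\Delta$ is a derivation.

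\begin{exem}
Let $W=a^+a^-a\,b\,a$. Its deletions are
\begin{gather*}
(a^+a\,b\,a,\ a),\qquad (a^-a\,b\,a,\ a),\qquad (a^+a^-a\,b,\ a),\\
(a^+a^-a^+a,\ b),\qquad (a^+a^-a^-a,\ b),
\end{gather*}
and the third one is $\pre W$.
\end{exem}

We now turn to algebras, over an algebraically closed field $\FF$. Following \cite{BHRZ,BL}, a \emph{semi-tower} is a sequence $A=(A_n)_{n\ge0}$ of nonzero finite dimensional algebras, with $A_0=\FF$, together with injective multiplicative linear maps $\rho_{i,j}\colon A_i\otimes A_j\to A_{i+j}$ that make $\bigoplus_nA_n$ a graded associative algebra with unit $1\in A_0$. Put $e_{i,j}=\rho_{i,j}(1\otimes1)$. We have a \emph{tower} if $e_{i,j}=1$ for all $i,j$. The functors
$$\Ind_{i,j}N=A_{i+j}e_{i,j}\otimes_{A_i\otimes A_j}N,\qquad \Res_{i,j}M=e_{i,j}M$$
form an adjoint pair. We require $e_{i,j}A_{i+j}$ and $A_{i+j}e_{i,j}$ to be projective over $A_i\otimes A_j$. Both functors are then exact and preserve projective modules. They define a product and a coproduct on each of the Grothendieck groups
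$$K(A)=\bigoplus_nK_0(A_n),\qquad G(A)=\bigoplus_nG_0(A_n)$$
of projective modules and of all finite dimensional modules.

We say that $A$ is \emph{Hopf} if $K(A)$ and $G(A)$ are graded Hopf algebras, dual under $\langle P,M\rangle=\dim\Hom(P,M)$. For towers this is the hypothesis of \cite[Theorem 1.1]{BLL}. It follows from the axioms of \cite{BL}, and such towers are called dualizing in \cite{SY}. Let $N_n$ denote the number of simple $A_n$-modules, up to isomorphism.

\begin{theo}\label{ThA}
Let $A$ be a Hopf tower, and let $k=N_1$.
\begin{enumerate}
\item[(i)] We have $N_n\le k(k+1)^{n-1}$ for all $n\ge1$.
\item[(ii)] If equality holds for one $n\ge4$, then there is an isomorphism of graded Hopf algebras $K(A)\to\MR_k$ that sends the indecomposable projective modules to the ribbon basis. In particular, equality holds for all $n$.
\end{enumerate}
\end{theo}

The complex $0$-Ariki--Koike--Shoji algebras with $k$ colors form a Hopf tower with $N_n=k(k+1)^{n-1}$ \cite{HNT2}, so the bound is sharp for every $k$. Part (i) is proved in Section \ref{sec:tower}, and the proof of part (ii) is completed in Section \ref{sec:frob}.

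\section{Grothendieck Hopf algebras of semi-towers}\label{sec:semi}

In this section $A$ is a Hopf semi-tower. Let $\Omega_n$ index the simple $A_n$-modules $S_w$, and let $P_w$ be the projective cover of $S_w$. We use the same letters for modules and for their classes. By duality there are nonnegative integers $s^w_{uv}$ and $p_w^{uv}$ such that
\begin{align*}
P_uP_v&=\sum_w s^w_{uv}P_w, & \Delta S_w&=\sum_{u,v}s^w_{uv}\,S_u\otimes S_v,\\
S_uS_v&=\sum_w p_w^{uv}S_w, & \Delta P_w&=\sum_{u,v}p_w^{uv}\,P_u\otimes P_v.
\end{align*}
If the algebras are semisimple, then $s^w_{uv}=p_w^{uv}$. The next lemma is what remains of this equality in general.

\begin{lemm}\label{overlap}
Let $w\in\Omega_{i+j}$, and suppose that $M=\Res_{i,j}S_w$ is nonzero. Then
$$\sum_{u\in\Omega_i,\ v\in\Omega_j}s^w_{uv}\,p_w^{uv}\ge1,$$
and the sum is at least $2$ if $M$ is not simple.
\end{lemm}

\begin{proof}
Let $T=S_u\otimes S_v$. If $T$ is a quotient of $M$, then it is a quotient of $\Res_{i,j}P_w$, so
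$$p_w^{uv}=\dim\Hom(\Res_{i,j}P_w,T)\ge1.$$
This proves the first claim. If $T$ is a submodule of $M$, then adjunction gives a nonzero map $\Ind_{i,j}T\to S_w$. Hence $S_w$ occurs in $S_uS_v$, and again $p_w^{uv}\ge1$.

Suppose that the sum is $1$. Then the top and the socle of $M$ are both isomorphic to one simple module $T$, which occurs only once in $M$. If the radical of $M$ were nonzero, it would contain a second copy of $T$. So $M=T$.
\end{proof}

Call $c\in\Omega_d$ \emph{cuspidal} if $d\ge1$ and $\Res_{i,d-i}S_c=0$ for $0<i<d$. Let $\kappa_d$ be the number of cuspidal elements of $\Omega_d$. For $w\in\Omega_n$, put
$$\tau_w=\sum_{c\ \mathrm{cuspidal}}\ \sum_u s^w_{uc}\,p_w^{uc}.$$

\begin{lemm}\label{trace}
For $n\ge1$ we have
$$\sum_{w\in\Omega_n}\tau_w=\sum_{d\ge1}\kappa_d\,(N_{n-d}+N_{n-2d}+N_{n-3d}+\cdots),$$
where $N_j=0$ for $j<0$.
\end{lemm}

\begin{proof}
Let $c$ be cuspidal of degree $d$, and define operators on $K(A)$ by
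$$U(x)=xP_c,\qquad D(P_w)=\sum_up_w^{uc}P_u.$$
Since $S_c$ is primitive in $G(A)$, the operator $D=(\mathrm{id}\otimes\langle\,\cdot\,,S_c\rangle)\Delta$ is a derivation. As $D(P_c)=1$, we get $DU=UD+\mathrm{id}$.

Let $t_n$ be the trace of $UD$ on $K_0(A_n)$. It is $0$ for $n<d$, and for $n\ge d$
$$t_n=\tr\big(DU\mid K_0(A_{n-d})\big)=N_{n-d}+t_{n-d}.$$
On the other hand, the diagonal entry of $UD$ at $P_w$ is $\sum_us^w_{uc}p_w^{uc}$. Summing over $c$ gives the formula.
\end{proof}

\begin{theo}\label{ThB}
For every Hopf semi-tower and every $n\ge1$,
\begin{equation}\label{eq:bound}
N_n\le\sum_{d\ge1}\kappa_d\,(N_{n-d}+N_{n-2d}+\cdots).
\end{equation}
Consequently we have, coefficient by coefficient,
$$\sum_{n\ge0}N_nt^n\le\Big(1-\sum_{d\ge1}\kappa_d\,\frac{t^d}{1-t^d}\Big)^{-1}.$$
\end{theo}

\begin{proof}
Let $w\in\Omega_n$, and let $j\ge1$ be minimal with $\Res_{n-j,j}S_w\ne0$. It exists because $j=n$ is allowed. Let $S_u\otimes S_v$ be a composition factor of this restriction. If $\Res_{j-i,i}S_v\neq0$ for some $0<i<j$, then exactness and transitivity give $\Res_{n-i,i}S_w\ne0$, against the choice of $j$. So $v$ is cuspidal, and Lemma~\ref{overlap} gives $\tau_w\ge1$. Now \eqref{eq:bound} follows from Lemma~\ref{trace}, and the second inequality follows by induction on $n$.
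\end{proof}

Thus finitely many cuspidal modules can only produce exponential growth. For the large combinatorial Hopf algebras we get more.

\begin{coro}\label{cusp}
Suppose that $K(A)$ has the graded dimensions of $\NCSym$ or of the Malvenuto--Reutenauer algebra, so that $N_n$ is the Bell number or $n!$. Then $\kappa_n/N_n\to1$. That is, almost all simple modules are cuspidal.
\end{coro}

\begin{proof}
Both sequences are log-convex, begin with $1,1,2$, and satisfy $N_0+\cdots+N_{j-1}\le N_j$. Since $\kappa_d\le N_d$, inequality \eqref{eq:bound} gives
$$N_n-\kappa_n\le2\sum_{d=1}^{n-1}N_dN_{n-d}\le4N_{n-1}+4nN_{n-2}.$$
This is $o(N_n)$, because $N_n/N_{n-1}$ is asymptotic to $n/\log n$ in the first case and equal to $n$ in the second.
\end{proof}

\begin{rema}
Theorem~\ref{ThB} uses only the first claim of Lemma~\ref{overlap}. It therefore holds as soon as $K(A)$ is a bialgebra, whether or not it is dual to $G(A)$.
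\end{rema}

\section{Grothendieck Hopf algebras of towers}\label{sec:tower}

From now on $A$ is a Hopf tower and $k=N_1$. Restriction kills no nonzero module, so the cuspidal modules are the $k$ simple $A_1$-modules. We take $\Omega_1$ as our set of colors. Lemma~\ref{trace} becomes
\begin{equation}\label{eq:tower}
N_n\le\sum_{w\in\Omega_n}\tau_w=k\,(N_0+\cdots+N_{n-1}).
\end{equation}
By symmetry, the same holds for $\tau'_w=\sum_{c\in\Omega_1}\sum_vs^w_{cv}p_w^{cv}$.

\begin{proof}[Proof of Theorem~\ref{ThA}\,{\rm(i)}]
Put $T_n=N_0+\cdots+N_n$. By \eqref{eq:tower} we have $T_n\le(k+1)T_{n-1}$. Hence $T_{n-1}\le(k+1)^{n-1}$ and $N_n\le k(k+1)^{n-1}$.
\end{proof}

\begin{exem}
For the complex symmetric group algebras, $\tau_\lambda$ is the number of corners of $\lambda$, and \eqref{eq:tower} contains the classical count of the corners of all partitions of $n$. For the $0$-Hecke algebras every $\tau_w$ is $1$.
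\end{exem}

\begin{coro}\label{nogo}
A graded Hopf algebra whose dimensions grow faster than every exponential is not the Grothendieck Hopf algebra of a Hopf tower. Neither is one of dimension $1$ in degree $1$ and of dimension at least $5$ in degree $3$. This holds for every choice of basis and after any extension of scalars.
\end{coro}

The second case covers $\NCSym$, which was the question raised in \cite{BHRZ}. It also covers the Malvenuto--Reutenauer algebra, the Loday--Ronco algebra, and the duals of all three. The conjecture of \cite{HNT1} on the Loday--Ronco algebra asks for a Grothendieck ring; the corollary shows that a tower providing it cannot be Hopf.

We turn to the case of equality. Say that $K(A)$ \emph{agrees with $\MR_k$ up to degree $n$} if $\Omega_j$ can be identified with $\WW_j$ for all $j\le n$ in such a way that $s^W_{UV}=\sigma^W_{UV}$ and $p_W^{UV}=\pi_W^{UV}$ whenever $W$ has length at most $n$. This always holds for $n=1$.

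Suppose that it holds up to degree $n-1$, where $n\ge2$. A \emph{cut} is a pair $(U,V)$ of nonempty marked words of total length $n$. To each $w\in\Omega_n$, and to each function $m$ on $\WW_n$, we attach functions on cuts:
$$f_w(U,V)=s^w_{UV},\qquad \partial m(U,V)=\sum_W\sigma^W_{UV}\,m(W).$$
The marked words with a given color word are the vertices of a cube, whose directions are the gaps between equal letters. A cut at such a gap is an edge of the cube, and a cut at a change of color is a vertex. In both cases $\partial m$ is the sum of $m$ over that face.

For a color $c$, let $\sgn_c(W)$ be $(-1)^j$ if $W$ is monochrome of color $c$ with $j$ minus signs, and $0$ otherwise. For a cut $(X,Y)$, let $\pi^{XY}$ be the function $W\mapsto\pi_W^{XY}$.

\begin{lemm}\label{cube}
Suppose that $K(A)$ agrees with $\MR_k$ up to degree $n-1$.
\begin{enumerate}
\item[(i)] For each cut $(X,Y)$ we have $\sum_{w\in\Omega_n}p_w^{XY}f_w=\partial\pi^{XY}$.
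\item[(ii)] Each $f_w$ equals $\partial m$ for some $m\colon\WW_n\to\ZZ$.
\item[(iii)] The kernel of $\partial$ is spanned by the functions $\sgn_c$.
\end{enumerate}
\end{lemm}

\begin{proof}
At a cut $(U,V)$, the left side of (i) is the coefficient of $P_X\otimes P_Y$ in $\Delta(P_UP_V)=\Delta(P_U)\Delta(P_V)$. The last expression computes it from structure constants of degree less than $n$. So it equals the corresponding coefficient in $\MR_k$, which is the right side.

For (ii) and (iii) we work on the cube of one color word. Associativity of the product gives, for nonempty $X,Y,Z$ of total length $n$,
\begin{equation}\label{eq:assoc}
\sum_U\sigma^U_{XY}f_w(U,Z)=\sum_V\sigma^V_{YZ}f_w(X,V).
\end{equation}
Suppose that the color word has a change of color. Define $m(W)$ to be the value of $f_w$ on the splitting of $W$ at that gap. Then \eqref{eq:assoc} says that $f_w=\partial m$ at every other gap. Clearly $\partial$ is injective on this cube.

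Suppose that the color word is $c\cdots c$. Then $f_w$ is a function on edges, and \eqref{eq:assoc} says that the two pairs of opposite edges of any square have the same total. Hence the function $\sgn_c(W)f_w(WW')$ of the oriented edge $(W,W')$ is antisymmetric and sums to zero around every square. It is therefore of the form $\mu(W)-\mu(W')$ with $\mu$ integer valued, and we take $m=\sgn_c\cdot\mu$. Finally, $\partial m=0$ on this cube exactly when $m$ changes sign along every edge.
\end{proof}

The next lemma recovers the coproduct once the product is known.

\begin{lemm}\label{complete}
Suppose that $K(A)$ agrees with $\MR_k$ up to degree $n-1$. Suppose also that $\Omega_n$ is identified with $\WW_n$ so that $s=\sigma$ in degree $n$, and that $p_W^{Uc}=1$ whenever $\pre W=(U,c)$. Then $K(A)$ agrees with $\MR_k$ up to degree $n$.
\end{lemm}

\begin{proof}
By Lemma~\ref{cube}, for each cut $(X,Y)$ there are integers $\lambda_c^{XY}$ with
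$$p_W^{XY}-\pi_W^{XY}=\sum_c\lambda_c^{XY}\sgn_c(W)\qquad(W\in\WW_n).$$
Fix $c$. If $X$ and $Y$ are not both monochrome of color $c$, then $\pi^{XY}$ vanishes on the cube of $c\cdots c$. Since $p\ge0$ and $\sgn_c$ takes both signs, $\lambda_c^{XY}=0$. If $X$ is monochrome of color $c$ and $Y=c$, we get $\lambda_c^{XY}=0$ by taking $W$ with $\pre W=(X,c)$.

Let $H=c^+c^+\cdots{}^+c$ have length $n$. We now know that $\Delta_{n-1,1}P_H$ is given by \eqref{eq:del}. Hence the restriction of $P_H$ to $A_1^{\otimes n}$ is the indecomposable module $P_c^{\otimes n}$. So each $\Res_{i,n-i}P_H$ is indecomposable too. By Lemma~\ref{overlap}, it is $P_X\otimes P_Y$, where $(X,Y)$ is the splitting of $H$ at gap $i$. This is also the formula for the coproduct of $R_H=h_n^{(c)}$. Taking $W=H$ above, we find that every $\lambda_c^{XY}$ vanishes.
\end{proof}

\begin{prop}\label{low}
If $N_n=k(k+1)^{n-1}$ for some $n\ge4$, then $K(A)$ agrees with $\MR_k$ up to degree $3$.
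\end{prop}

\begin{proof}
The proof of the bound shows that equality holds in \eqref{eq:tower} in all degrees from $1$ to $4$. So $\tau_w=\tau'_w=1$ in these degrees. By Lemma~\ref{overlap} and induction, the simple modules of degree $j\le4$ remain simple over $A_1^{\otimes j}$. All their intermediate restrictions are then simple.

Let $j$ be $2$ or $3$, and assume agreement up to degree $j-1$. Let $(U,V)$ be a cut of total length $j$, so that $U$ or $V$ is a single letter. If $W$ splits as $(U,V)$, then $\pi_W^{UV}=1$, by \eqref{eq:del} and cocommutativity. If $\Res S_w=S_U\otimes S_V$, then $p_w^{UV}=1$, because $\tau_w=\tau'_w=1$. Evaluating Lemma~\ref{cube}(i) at $(U,V)$, with $(X,Y)=(U,V)$, we obtain
\begin{equation}\label{eq:count}
\#\{w\in\Omega_j:\Res S_w=S_U\otimes S_V\}=\#\{W\in\WW_j: W\text{ splits as }(U,V)\}.
\end{equation}
For $j=2$ this lets us identify $\Omega_2$ with $\WW_2$ so that $s=\sigma$, and Lemma~\ref{complete} applies.

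Let $j=3$. The two restrictions of $S_w$ are given by the two splittings of a marked word $W(w)$. By Lemma~\ref{complete}, it is enough to show that $w\mapsto W(w)$ is a bijection. A word that is not monochrome is determined by its splitting at a change of color, so it has exactly one preimage by \eqref{eq:count}.

For a color $c$, consider the $2\times2$ matrix counting the preimages of the words $c^\alpha c^\beta c$, where $\alpha$ and $\beta$ are signs. By \eqref{eq:count}, its rows and columns all sum to $2$. If its entries are not all $1$, then either $\alpha=\beta$ for all preimages, or $\alpha\ne\beta$ for all of them. A simple $A_4$-module restricting to $S_c^{\otimes4}$ has three signs, given by its restrictions to the three copies of $A_2$. In either case the first and the third would be equal. But any summand $P_w$ of the nonzero module $P_{c^+c}P_{c^-c}$ has $\Res_{2,2}S_w=S_{c^+c}\otimes S_{c^-c}$. So all the entries are $1$.
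\end{proof}

\section{Uniqueness in the extremal case and Frobenius characteristic}\label{sec:frob}

To finish the proof of Theorem~\ref{ThA}, we show that agreement up to degree $3$ propagates to all degrees. We begin with two lemmas on words. The first is classical (see \cite{Le}), and we include the short proof. Subwords need not be consecutive.

\begin{lemm}\label{plain}
Let $x\ne y$ be ordinary words of the same length $\ell$.
\begin{enumerate}
\item[(i)] At most two words of length $\ell+1$ contain both $x$ and $y$ as subwords.
\item[(ii)] If $\ell\ge3$, then $x$ and $y$ have different sets of subwords of length $\ell-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Such a word must begin with $x_1$ or $y_1$. If $x_1\ne y_1$, it is $x_1y$ or $y_1x$. If $x_1=y_1$, remove this letter and use induction.

(ii) Suppose that the two sets are equal. If $x_1\ne y_1$, then each subword of $x$ of length $\ell-1$ that begins with $x_1$ equals $y_2\cdots y_\ell$. So $x_2\cdots x_\ell=d^{\ell-1}$ for some letter $d$, and $y_2\cdots y_\ell=x_1d^{\ell-2}$. By symmetry this last word is constant, so $x=d^\ell$. This is impossible, as $y$ contains $y_1\neq d$.

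If $x=ax'$ and $y=ay'$, then $x'$ and $y'$ have the same subwords of length $\ell-2$. By induction $\ell=3$, and $x'=de$, $y'=ed$ with $d\ne e$. Since $de$ is a subword of $aed$, we have $a=d$. By symmetry $a=e$, a contradiction.
\end{proof}

\begin{lemm}\label{marked}
Let $n\ge4$, and let $W,W'\in\WW_n$.
\begin{enumerate}
\item[(i)] If $\Del(W)=\Del(W')$, then $W=W'$.
\item[(ii)] If $W\ne W'$ and $\pre W=\pre W'$, then $\Del(W)\cap\Del(W')=\{\pre W\}$.
\item[(iii)] If $\pre W\ne\pre W'$ and the set $\Ins(\pre W)\cap\Ins(\pre W')$ contains $W$ and $W'$, then it contains nothing else.
\item[(iv)] In the cube of monochrome words of a given color and of length $n$, the vertices outside a set $\Ins(U,c)$ span a connected graph with at least one edge.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By Lemma~\ref{plain}(ii), $\Del(W)$ determines the color word. If $W$ is monochrome, apply the same lemma to its $n-1\ge3$ signs. Otherwise, a deletion from the first run displays all the other runs, and a deletion from the last run displays the first.

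(ii) The two words differ only in a sign in the last gap. Every deletion other than $\pre W$ still ends with that sign.

(iii) Let $\gamma,\gamma'$ be the color words of $W,W'$, with last letters $c,c'$. Let $X\in\Ins(\pre W)$. Its color word arises from $\gamma$ by moving the last letter weakly to the left. If this color word is $\gamma$, then $\pre W$ comes from the last run of $X$, so $X$ and $W$ agree outside the last run.

Suppose that $\gamma\ne\gamma'$. The positions of $c$ have a smaller sum in $\gamma'$ than in $\gamma$, and those of $c'$ have a smaller sum in $\gamma$ than in $\gamma'$. Hence $c\ne c'$. The last letter of $\gamma'$ is the next to last letter of $\gamma$, and conversely, so both last runs have length one. Also $\gamma$ and $\gamma'$ remain distinct after their last letters are removed, since they are rearrangements of each other and $c\neq c'$. By Lemma~\ref{plain}(i), any $X$ in the intersection has color word $\gamma$ or $\gamma'$. By the previous paragraph, it is $W$ or $W'$.

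Suppose that $\gamma=\gamma'$. Then $\pre W=(U,c)$ and $\pre W'=(U',c)$, where $U$ and $U'$ end with $c$ and differ only in the signs of the last run. Let $X$ be in the intersection. As $U$ and $U'$ have the same color word, they come from the same run of $X$, which must be the last one. Thus $X$ agrees with $W$ outside the last run. The signs of its last run contain those of the last runs of $U$ and $U'$ as subwords. By Lemma~\ref{plain}(i) there are at most two such $X$.

(iv) We may assume that $\Ins(U,c)$ meets the cube. It then consists of the sign words of length $n-1$ containing the sign word $x$ of $U$ as a subword. Let $\alpha$ be the first sign of $x$, and $\beta$ the opposite sign. The words $\beta y$ with $y\ne x$ lie outside $\Ins(U,c)$. They form a cube of dimension $n-2\ge2$ with one vertex removed, which is connected and has an edge. Any other word outside $\Ins(U,c)$ is $\alpha y$ with $y\neq x$, and is adjacent to $\beta y$.
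\end{proof}

\emph{In the next three lemmas, $n\ge4$ and $K(A)$ agrees with $\MR_k$ up to degree $n-1$. We make no assumption on $N_n$.} We first attach a set of marked words to each simple $A_n$-module. Write $\one_Q$ for the indicator function of a set $Q$.

\begin{lemm}\label{support}
There are nonempty sets $Q_w\subseteq\WW_n$, for $w\in\Omega_n$, such that $f_w=\partial\one_{Q_w}$ and, for every cut of the form $(U,c)$,
\begin{equation}\label{eq:partition}
\one_{\Ins(U,c)}=\sum_{w\in\Omega_n}p_w^{Uc}\,\one_{Q_w}.
\end{equation}
\end{lemm}

\begin{proof}
Fix $w$. We first show that $f_w=\partial m$ for a nonnegative integer valued $m$. By Lemma~\ref{overlap}, we can choose $(U,c)$ with $s^w_{Uc}\ge1$ and $p_w^{Uc}\ge1$. Put $I=\Ins(U,c)$. Lemma~\ref{cube} and \eqref{eq:del} give
$$0\le f_w\le\partial\one_I,\qquad f_w=\partial m$$
for some integer valued $m$. If $W$ is not monochrome, then $m(W)$ is a value of $f_w$, so it is nonnegative.

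Consider the cube of monochrome words of a color $d$, and let $Z$ be the set of its vertices outside $I$. The function $f_w$ vanishes on the edges within $Z$. By Lemma~\ref{marked}(iv), $m$ is a multiple of $\sgn_d$ on $Z$. Subtracting this multiple, we may assume that $m=0$ on $Z$. If a vertex $W\in I$ has a neighbor in $Z$, then $m(W)$ is the value of $f_w$ on the edge joining them, and is $0$ or $1$.

The number of minus signs takes only two consecutive values on $I$. So a vertex $W\in I$ with no neighbor in $Z$ has all its signs equal, and then $\pre W=(U,c)$. The other word $W'$ with $\pre W'=(U,c)$ has both signs, so $m(W')\le1$. Therefore
$$m(W)=s^w_{Uc}-m(W')\ge0.$$
This gives the required function, which we call $m_w$.

Now let $(U,c)$ be arbitrary. By Lemma~\ref{cube}, the function
$$\sum_wp_w^{Uc}m_w-\one_{\Ins(U,c)}$$
is a combination of the $\sgn_d$. It is nonnegative outside $\Ins(U,c)$, where each $\sgn_d$ takes both signs by Lemma~\ref{marked}(iv). So it is zero. Every $w$ has some $p_w^{Uc}\ge1$, hence $m_w\le1$. Finally $m_w\ne0$ because $f_w\ne0$, and we let $Q_w$ be its support.
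\end{proof}

In particular each $p_w^{Uc}$ is $0$ or $1$. Put $\Del(w)=\{(U,c):p_w^{Uc}=1\}$. Equation \eqref{eq:partition} says that for every $W\in\WW_n$
\begin{equation}\label{eq:dual}
\Del(W)=\bigsqcup_{w\,:\,W\in Q_w}\Del(w).
\end{equation}
Call $W$ an \emph{anchor} of $w$ if $W\in Q_w$ and $\pre W\in\Del(w)$. By \eqref{eq:dual}, every word is an anchor of exactly one $w$. The number of anchors of $w$ is $\tau_w$, and $|Q_w|$ is the composition length of $\Res_{n-1,1}S_w$. So Lemma~\ref{overlap} says that $w$ has an anchor, and that it has at least two if $|Q_w|\ge2$.

Call $w$ \emph{double} if it has two distinct anchors $W,W'$ with $\pre W=\pre W'$.

\begin{lemm}\label{types}
If $w$ is double, then $\Del(w)$ has one element. If $w$ is not double, then every element of $Q_w$ is an anchor of $w$.
\end{lemm}

\begin{proof}
The first claim follows from \eqref{eq:dual} and Lemma~\ref{marked}(ii). The second is clear if $|Q_w|=1$. Otherwise $w$ has anchors $W,W'$ with $\pre W\ne\pre W'$. By \eqref{eq:partition} we have $Q_w\subseteq\Ins(\pre W)\cap\Ins(\pre W')$, and Lemma~\ref{marked}(iii) gives $Q_w=\{W,W'\}$.
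\end{proof}

\begin{lemm}\label{nodouble}
No element of $\Omega_n$ is double.
\end{lemm}

\begin{proof}
Let $E$ be the set of pairs $(U,c)$ such that $\Del(w)=\{(U,c)\}$ for some double $w$. For such a pair, $U$ ends with $c$, and the anchors of $w$ are $U^+c$ and $U^-c$.

Suppose that $E$ contains a pair $(U,c)$, coming from $w$, and let $W$ be $U^+c$ or $U^-c$. We claim that $\Del(W)\subseteq E$. By \eqref{eq:dual}, a deletion of $W$ lies in $\Del(w')$ for some $w'$ with $W\in Q_{w'}$. Either $w'=w$, or $W$ is not an anchor of $w'$. By Lemma~\ref{types}, $w'$ is double in both cases, and the claim follows.

If $W$ contained a color $d\ne c$, it would have a deletion $(U',d)$ with $U'$ ending in $c$, and this pair is not in $E$. So $W$ is monochrome. The claim now lets us append either sign to $U$ and remove its first sign without leaving $E$. Repeating this, we find that $(U,c)\in E$ for every monochrome $U$ of color $c$ and length $n-1$. Let $w(U)$ be the corresponding double element, so that
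\begin{equation}\label{eq:inj}
\Delta_{n-1,1}P_{w(U)}=P_U\otimes P_c.
\end{equation}

Let $(X,Y)$ be a cut using only the color $c$, and let $P_w$ occur in $P_XP_Y$. Then $Q_w$ contains a monochrome word of color $c$. Since $Q_w$ lies in some set $\Ins(U',d)$, the color words of its elements are rearrangements of one another. So an anchor of $w$ is monochrome of color $c$, and $w$ is one of the $w(U)$. Thus all these products $P_XP_Y$ lie in the span of the $P_{w(U)}$.

The algebra $\NSym$ has a nonzero primitive element in each positive degree, for instance the power sum $\Psi_j$ of \cite{GKLLRT}. For $j<n$, we view $\Psi_j$ as an element of $K(A)$ of color $c$. The product $z=\Psi_2\Psi_{n-2}$ lies in the span of the $P_{w(U)}$, and
$$\Delta z=z\otimes1+\Psi_2\otimes\Psi_{n-2}+\Psi_{n-2}\otimes\Psi_2+1\otimes z.$$
Since $n\ge4$, this shows that $z\ne0$ and $\Delta_{n-1,1}z=0$. But $\Delta_{n-1,1}$ is injective on that span by \eqref{eq:inj}. This contradiction shows that $E$ is empty.
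\end{proof}

\begin{theo}\label{ThC}
Let $A$ be a Hopf tower. If $K(A)$ agrees with $\MR_k$ up to degree $3$, then it agrees with $\MR_k$ in all degrees.
\end{theo}

\begin{proof}
Let $n\ge4$, and assume agreement up to degree $n-1$. By Lemmas~\ref{types} and~\ref{nodouble}, each $Q_w$ consists of the anchors of $w$. Hence the sets $Q_w$ partition $\WW_n$. By \eqref{eq:dual}, $\Del(W)=\Del(w)$ for all $W\in Q_w$. Lemma~\ref{marked}(i) then shows that $Q_w$ has one element, with which we identify $w$.

The equation $f_w=\partial\one_{Q_w}$ now says that $s=\sigma$ in degree $n$, and \eqref{eq:partition} gives $p_W^{Uc}=1$ when $\pre W=(U,c)$. Lemma~\ref{complete} gives agreement up to degree $n$. The identifications in lower degrees are unchanged, so the theorem follows by induction.
\end{proof}

Proposition~\ref{low} and Theorem~\ref{ThC} prove Theorem~\ref{ThA}(ii). The isomorphism $P_W\mapsto R_W$ is a Frobenius characteristic for the tower. When $k=1$, its dual identifies $G(A)$ with $\QSym$ and the simple modules with the fundamental quasi-symmetric functions.

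\begin{rema}
A tower that misses the bound does so by a fixed proportion. If $K(A)$ is not $\MR_k$ with its ribbon basis, then $N_0+\cdots+N_4\le(k+1)^4-1$ by Theorem~\ref{ThA}. So \eqref{eq:tower} gives
$$N_n\le\Big(1-\frac1{(k+1)^4}\Big)\,k(k+1)^{n-1}\qquad(n\ge5).$$
We do not know whether the exponential growth rate must then be less than $k+1$.
\end{rema}

\begin{rema}
Equality in degree $2$ is not enough in Theorem~\ref{ThA}(ii), as the symmetric groups show. We do not know whether equality in degree $3$ is enough.
\end{rema}

\begin{rema}
For $\dim A_1=1$, Bergeron, Lam and Li conjecture a list of all possible Hopf algebras with their bases \cite[Section 6]{BLL}. Its largest member is $\NSym$ with the ribbon basis. Theorem~\ref{ThA} proves that no tower exceeds this member and that it is the only one of its size, assuming only that $A_1$ has one simple module. The other cases of their conjecture are not addressed here.
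\end{rema}

\end{document}
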